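\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\wh}{\widehat}

\begin{document}

\title[Two-sided BT-Theorem and automatic continuity]{A two-sided BT-Theorem,
traces on the predual and automatic continuity in type III}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the flow of weights determines the algebraic bimodule structure of
the standard Hilbert space and of the predual of a von Neumann algebra $M$ of
type III. We first prove, for arbitrary $M$, a two-sided BT-Theorem in which no
unbounded operator occurs. It yields a classification of all sub-bimodules of
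$L^p(M)$, closed or not. We then identify $M_*/[M,M_*]$ with the cokernel of the
generator of the flow of weights, which describes all unitarily invariant linear
functionals on $M_*$, bounded or not. Consequently, for a $\sigma$-finite factor,
the linear maps which intertwine unitary conjugation on $M_*$ with a uniformly
bounded representation are all bounded if and only if $M$ is finite-dimensional
or of type III$_\lambda$ with $\lambda>0$.
\end{abstract}
\maketitle

\section{Introduction}

Let $M$ be a von Neumann algebra on a Hilbert space $H$. By the BT-Theorem of
Murray and von Neumann, every vector of $\overline{M\xi}$ can be reached exactly
from $\xi$, provided that an unbounded operator is allowed. F. Fidaleo and
L. Zsid\'o \cite{FZ} made this theorem quantitative. They deduced that, for $M$
standard, maps intertwining the action of $M$ with a bounded action on a Banach
space are automatically bounded.

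A standard von Neumann algebra acts from both sides, and its unitary group acts
by conjugation on $H$ and on $M_*$. For these actions the corresponding questions
are the following. Which vectors can be reached exactly from a given one? Which
linear subspaces are invariant? Are intertwining maps bounded?

For $B(\ell^2)$ this is the theory of operator ideals and their traces. The
ideals were classified by J. W. Calkin \cite{Ca}. G. Weiss \cite{W} found that
the trace class carries unbounded traces, and its commutator subspace was
determined by N. J. Kalton \cite{K}. General ideals were treated in \cite{DFWW},
and factors of type II in \cite{DK}. All this work rests on singular values. In
Haagerup's spaces $L^p(M)$, however, the singular value function of an element
records only its norm.

We shall answer the three questions in type III. The singular values will be
replaced by an invariant of U. Haagerup and E. St{\o}rmer \cite{HS}. It assigns
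to $\varphi\in M_*^+$ a normal functional $\wh\varphi$ on the abelian algebra $Z$
which carries the flow of weights.

Our first result holds for every von Neumann algebra. \emph{We have
$\wh\psi\leq\wh\varphi$ if and only if, for every $\varepsilon>0$,}
\[
\psi=\varphi(a^*\cdot a)\quad\text{\emph{for some }}a\in M\text{ \emph{with} }
\|a\|\leq 1+\varepsilon .
\]
In particular, a limit of vectors $a_na_n'\xi$, with contractions $a_n\in M$ and
$a_n'\in M'$, is itself equal to $aa'\xi$ with $\|a\|\,\|a'\|\leq1+\varepsilon$
(Theorem \ref{BT}). This gives a Calkin correspondence between the sub-bimodules
of $L^p(M)$ and certain flow invariant cones in $Z_*$ (Theorem \ref{Calkin}).

The main result concerns the linear span $[M,M_*]$ of the commutators
$a\varphi-\varphi a$. \emph{If $M$ is $\sigma$-finite of type {\rm III} and
$\delta$ is the generator of the flow of weights on $Z_*$, then the nonlinear map
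$\varphi\mapsto\wh\varphi$ induces a linear isomorphism}
\[
M_*/[M,M_*]\;\cong\;Z_*/\ran\delta
\]
(Theorem \ref{traces}). No closure is taken on either side. For a factor of type
III$_\lambda$ the quotient is one-dimensional if $\lambda>0$ and
infinite-dimensional if $\lambda=0$. We conclude that, for a factor of type III,
maps intertwining unitary conjugation are always bounded on the standard Hilbert
space, while on the predual this fails precisely in type III$_0$ (Proposition
\ref{commbound} and Theorem \ref{dichotomy}). Traces on proper sub-bimodules are
not classified here.

The approximate theory is classical. A. Connes and E. St{\o}rmer \cite{CS} proved
that all normal states of a III$_1$ factor are approximately unitarily
equivalent, and \cite{HS} computes the distance between unitary orbits in
general. Approximate conversion of vectors by operators from $M$ and $M'$ is
studied in \cite{LSWW}. The closest earlier work is the recent preprint \cite{X}.
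It improves approximate unitary equivalence in norm to approximate equivalence in
order, confirming a conjecture of Connes and M. Takesaki \cite{CT}. We therefore
claim no novelty for Theorem \ref{BT} when $\wh\psi=\wh\varphi$, or when $M$ is a
factor of type III$_1$. What is added in that theorem is the passage from
equivalence to domination, which the Calkin correspondence requires. Our proof
does not use \cite{X}. It is based on a cancellation law for normal functionals
(Proposition \ref{cancel}).

We refer to \cite{T,Te} for modular theory and $L^p$-spaces, and use the
following notation.
\begin{itemize}
\item $N$ is the crossed product of $M$ by a modular group, $\theta$ the dual
action, $\tau$ the canonical trace, so that $\tau\circ\theta_s=e^{-s}\tau$, and
$Z$ is the centre of $N$.
\item $L^p(M)$, $1\leq p<\infty$, consists of the $\tau$-measurable $x$ with
$\theta_s(x)=e^{-s/p}x$. The space $L^2(M)$ is the standard Hilbert space, and
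$h\mapsto\tr(h\,\cdot\,)$ identifies $L^1(M)$ with $M_*$.
\item $s(x)$ is the support of a positive operator $x$, and
$e_t(x)=\chi_{(t,\infty)}(x)$.
\item $\Theta_sf=f\circ\theta_{-s}$ for $f\in Z_*$. This is a strongly continuous
group of isometries, with generator $\delta$ and resolvent
$K=(1-\delta)^{-1}=\int_0^\infty e^{-s}\Theta_s\,ds$.
\item $\bigoplus x_j$ is a diagonal matrix. For properly infinite $M$ it is
realized over $M$ itself as $\sum w_jx_jw_j^*$, where the $w_j\in M$ are
isometries with orthogonal ranges.
\end{itemize}

\section{A cancellation law for normal functionals}

For $h\in L^1(M)_+$ put
\[
\wh h(z)=\tau\big(z\,e_1(h)\big),\qquad z\in Z .
\]
Then $\|\wh h\|=\|h\|$ and $\wh{h\oplus k}=\wh h+\wh k$. Since
$\theta_s(e_1(h))=e_{e^s}(h)$, we have
\begin{equation}\label{scale}
\wh{e^{-s}h}=\tau\big(\,\cdot\;e_{e^s}(h)\big)=e^{-s}\,\Theta_s\wh h ,
\qquad s\in\mathbb R .
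\end{equation}
Thus $\wh h$ belongs to the closed convex cone
\[
\Gamma=\{f\in Z_*^+\,;\ e^{-s}\Theta_sf\leq f\text{ for all }s\geq0\},
\]
which also contains $K(Z_*^+)$. We shall use the Main Theorem of \cite{HS}:

\begin{theorem}\label{HS}
{\rm (Haagerup--St{\o}rmer)} Let $M$ be $\sigma$-finite.
\begin{itemize}
\item[(a)] For $h,k\in L^1(M)_+$ we have
$\inf_u\|h-uku^*\|=\|\wh h-\wh k\|$, where $u$ runs over the unitaries of $M$.
\item[(b)] If $M$ is properly infinite and has no summand of type {\rm I}, every
element of $\Gamma$ is of the form $\wh h$.
\end{itemize}
\end{theorem}

Write $k\sim k'$ if $k'=vkv^*$ for a partial isometry $v\in M$ with $v^*v=s(k)$,
and $k\precsim h$ if $k\sim k'\leq h$ for some $k'$. The relation $\precsim$ is
transitive, and $\xi\xi^*\sim\xi^*\xi$ for $\xi\in L^2(M)$. If $k'\leq h$, then
$e_1(k')\wedge(1-e_1(h))=0$. Hence
\begin{equation}\label{mono}
k\precsim h\ \Longrightarrow\ \wh k\leq\wh h .
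\end{equation}

\begin{lemma}\label{equiv}
For $\xi,\eta\in L^2(M)$ and $h=\xi\xi^*$, $k=\eta\eta^*$, the following are
equivalent$:$
\begin{itemize}
\item[(i)] $k\precsim h$;
\item[(ii)] $v\eta=\xi y$ and $\|v\eta\|=\|\eta\|$ for some contractions
$v,y\in M$;
\item[(iii)] $\eta=a\xi b$ for some contractions $a,b\in M$;
\item[(iv)] $k=aha^*$ for some contraction $a\in M$.
\end{itemize}
\end{lemma}

\begin{proof}
If $vkv^*\leq h$ with $v^*v=s(k)$, the vector functional of $v\eta$ is dominated
by that of $\xi$. So $v\eta=\xi y$ with $\|y\|\leq1$, which is (ii). Condition
(ii) gives $\eta=v^*v\eta=v^*\xi y$, which is (iii). Each of (iii), (iv) gives
\[
k\leq a\xi\xi^*a^*\sim\xi^*a^*a\xi\leq\xi^*\xi\sim h ,
\]
hence (i). Finally, assume (i) and repeat the first step with $h^{1/2}$ in place
of $\xi$. We get $k\sim h^{1/2}yy^*h^{1/2}\sim y^*hy$, hence (iv).
\end{proof}

The next proof borrows the transfer function of a contractive $2\times2$ matrix
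from dilation theory (cf. \cite{NF}).

\begin{proposition}\label{cancel}
{\rm (Cancellation)} If $h,k,l\in L^1(M)_+$ and $k\oplus l\precsim h\oplus l$,
then $k\precsim h$.
\end{proposition}

\begin{proof}
Put $\xi=h^{1/2}$, $\eta=k^{1/2}$, $\zeta=l^{1/2}$. There are contractions
$V=(v_{ij})$ and $Y=(y_{ij})$ in $M_2(M)$ with $V^*V=s(k)\oplus s(l)$ and
$V(\eta\oplus\zeta)=(\xi\oplus\zeta)Y$, that is
\begin{equation}\label{entries}
v_{11}\eta=\xi y_{11},\quad v_{12}\zeta=\xi y_{12},\quad
v_{21}\eta=\zeta y_{21},\quad v_{22}\zeta=\zeta y_{22}.
\end{equation}
For $n\geq0$ let $\zeta_n=v_{22}^nv_{21}\eta=\zeta y_{22}^ny_{21}$, and let
$\eta_0=v_{11}\eta$, $\eta_{n+1}=v_{12}\zeta_n$. Since $V$ preserves the norm of
the columns $(\eta,0)$ and $(0,\zeta_n)$,
\[
\|\eta\|^2=\|\eta_0\|^2+\|\zeta_0\|^2,\qquad
\|\zeta_n\|^2=\|\eta_{n+1}\|^2+\|\zeta_{n+1}\|^2 .
\]
The lower right entry of $V(k\oplus l)V^*\leq h\oplus l$ reads
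$\zeta_0\zeta_0^*+v_{22}lv_{22}^*\leq l$. Iteration gives
$\sum_n\zeta_n\zeta_n^*\leq l$. So $\|\zeta_n\|\to0$, and
\begin{equation}\label{parseval}
\sum_{n\geq0}\|\eta_n\|^2=\|\eta\|^2 .
\end{equation}

For complex $|w|<1$ define
\[
v(w)=v_{11}+w\,v_{12}(1-wv_{22})^{-1}v_{21},
\]
and define $y(w)$ from $Y$ in the same way. These are contractions. Indeed, if
$\alpha$ is a vector and $\beta=(1-wv_{22})^{-1}v_{21}\alpha$, then $V$ maps
$(\alpha,w\beta)$ to $(v(w)\alpha,\beta)$. By \eqref{entries},
\[
v(w)\eta=\sum_{n\geq0}w^n\eta_n=\xi\,y(w).
\]
Along a suitable sequence $r_j\uparrow1$, the vectors $v(r_jw)\eta$ converge in
norm for almost every $w$ on the unit circle. The limit $F(w)$ has norm at most
$\|\eta\|$, and by \eqref{parseval} the mean of $\|F\|^2$ is $\|\eta\|^2$. We can
therefore fix such a $w$ with $\|F(w)\|=\|\eta\|$. A weak$^*$ cluster point
$(v,y)$ of the sequence $(v(r_jw),y(r_jw))$ satisfies $v\eta=F(w)=\xi y$, and
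Lemma \ref{equiv} applies.
\end{proof}

\section{A two-sided BT-Theorem}

Our aim is to reverse \eqref{mono} up to a factor $q>1$. We begin with a familiar
comparison of spectral scales.

\begin{lemma}\label{semifinite}
Let $P$ be a von Neumann algebra with a normal semi-finite faithful trace $\Tr$,
and let $A,B\in L^1(P,\Tr)_+$ satisfy $e_t(A)\precsim e_t(B)$ for all $t>0$.
Assume that the spectrum of $B$ lies in $\{0\}\cup q^{\mathbb Z}$ for some $q>1$,
and that either $B$ is bounded or $P$ is a factor. Then $vAv^*\leq B$ for a
partial isometry $v\in P$ with $v^*v=s(A)$.
\end{lemma}

\begin{proof}
The finite projections $p_j=e_{q^{j-1}}(A)$ and $r_j=e_{q^{j-1}}(B)$,
$j\in\mathbb Z$, decrease to $0$ as $j\to+\infty$, and
\[
A\leq\sum_j(q^j-q^{j-1})p_j,\qquad B=\sum_j(q^j-q^{j-1})r_j .
\]
It suffices to find a decreasing family $r_j'\leq r_j$ with $r_j'\sim p_j$. For
then $p_j-p_{j+1}\sim r_j'-r_{j+1}'$, and the sum $v$ of the corresponding
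partial isometries satisfies $vp_jv^*=r_j'$.

If $B$ is bounded, put $r_j'=0$ for large $j$ and proceed downwards, using
$p_j-p_{j+1}\precsim r_j-r_{j+1}'$. Otherwise $P$ is a factor of type II. We then
refine $(r_j)$ to a continuous chain of projections and choose $r_j'$ in it with
$\Tr r_j'=\Tr p_j$.
\end{proof}

For $B\geq0$ we denote by $B_q$ the operator obtained by rounding the non-zero
spectral values of $B$ up to integer powers of $q$. Thus $B\leq B_q\leq qB$.

We also need the discrete decomposition of Connes \cite{Co} and the resulting
description of weights (\cite{CT}, Chapter I; see also \cite{T}, Chapter XII).

\begin{theorem}\label{discrete}
{\rm (Connes, Connes--Takesaki)} Let $M$ be a factor of type
{\rm III}$_\lambda$, $0\leq\lambda<1$, with separable predual. Then
$M=P\rtimes_\alpha\mathbb Z$, where $P$ is of type {\rm II}$_\infty$ and has a
normal semi-finite faithful trace with $\Tr\circ\,\alpha=\Tr(\rho\,\cdot\,)$ for
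an injective central element $0\leq\rho\leq\lambda_0<1$. If $\omega$ is the dual
weight of $\Tr$, every normal positive functional on $M$ is equivalent, by a
partial isometry, to $\omega(A\,\cdot\,)$ for some $A\in P$ such that
$\rho\,s(A)\leq A\leq1$ and $1-A$ is injective.
\end{theorem}

\begin{proposition}\label{factors}
Let $M$ be a factor with separable predual, $h,k\in L^1(M)_+$ and $q>1$. If
$\wh k\leq\wh h$, then $k\precsim qh$.
\end{proposition}

\begin{proof}
The first two cases use a common formula. Let either $P=M$ be semi-finite and
$\omega=\Tr$, or let $P,\omega$ be as in Theorem \ref{discrete}. The density $d$
of $\omega$ is affiliated with $N$ and commutes with $P$. Together they generate
a copy of $P\,\overline\otimes\,L^\infty(0,\infty)$, on which
$\tau=\Tr\otimes\,t^{-2}dt$. For $X\in L^1(P,\Tr)_+$ the density of
$\omega(X\,\cdot\,)$ is $Xd$. Hence, for central $c\in P_+$ and bounded Borel
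$g\geq0$,
\begin{equation}\label{formula}
\tau\big(c\,g(d^{-1})\,e_1(Xd)\big)=\int_0^\infty g(t)\Tr\big(c\,e_t(X)\big)\,dt .
\end{equation}

\emph{Semi-finite factors.} Here $d$ is affiliated with $Z$, and $k=Ad$, $h=Bd$.
By \eqref{formula} and right continuity, $\Tr e_t(A)\leq\Tr e_t(B)$ for all
$t>0$. Apply Lemma \ref{semifinite} to $A$ and $B_q$.

\emph{Type {\rm III}$_\lambda$, $\lambda<1$.} We may assume $k=Ad$ and $h=Bd$,
with $A,B$ as in Theorem \ref{discrete}. Let $u\in M$ be the canonical unitary
implementing $\alpha$. Then $u^*du=\rho d$, so that
\[
u(Xd)u^*=\gamma(X)d,\qquad\text{where }\gamma(X)=\alpha(\rho^{-1}X).
\]
The unitary $u$ normalizes the abelian algebra generated by $d$ and the centre of
$P$. Therefore $\sum_{n\in\mathbb Z}u^{-n}c\,g(d^{-1})u^n$ commutes with $P$, $d$
and $u$, and so belongs to the extended positive part of $Z$. Evaluating
$\wh k\leq\wh h$ on it, and using \eqref{formula} and right continuity, we get
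\begin{equation}\label{unfold}
\sum_{n\in\mathbb Z}\Tr\big(c\,e_t(\gamma^nA)\big)\leq
\sum_{n\in\mathbb Z}\Tr\big(c\,e_t(\gamma^nB)\big),\qquad t>0 .
\end{equation}
For $X=A,B$ we have $\gamma^nX\leq\rho$ if $n\leq-1$, while for $n\geq1$ the
operator $\gamma^nX$ majorizes its support $\alpha^n(s(X))$. This support has
trace at most $\lambda_0^{n-1}\Tr X$. So the projections
\[
E=\bigoplus_{n\geq1}\alpha^n(s(A)),\qquad F=\bigoplus_{n\geq1}\alpha^n(s(B))
\]
have finite trace. With $c_t=1-e_t(\rho)$, inequality \eqref{unfold} gives
\begin{equation}\label{window}
c_t\big(e_t(A)\oplus E\big)\precsim c_t\big(e_t(B)\oplus F\big),\qquad 0<t<1 .
\end{equation}
As $t\uparrow1$ we have eventually $c_t=1$, and $\Tr e_t(B)\to0$. Hence
$E\precsim F$. Choose a projection $G\in P$, of finite trace, with
$F\sim E\oplus G$, and put $G_0=\alpha^{-1}(G)$. Applying $\alpha^{-1}$ gives
$s(B)\oplus F\sim s(A)\oplus E\oplus G_0$. All these projections are finite, so
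\begin{equation}\label{balance}
s(A)\oplus G_0\sim s(B)\oplus G .
\end{equation}

We claim that $e_t(A\oplus\rho G_0)\precsim e_t(B\oplus G)$ for all $t>0$. For
$t\geq1$ the left side vanishes. For $t<1$, the claim follows under $c_t$ by
cancelling $E$ in \eqref{window}, and under $1-c_t$ it is \eqref{balance}. Lemma
\ref{semifinite}, applied to $A\oplus\rho G_0$ and $B_q\oplus G$, now yields
\[
k\oplus\rho G_0d\precsim qh\oplus Gd .
\]
But $\rho G_0d=u^*(Gd)u\sim Gd$, so Proposition \ref{cancel} gives
$k\precsim qh$.

\emph{Type {\rm III}$_1$.} Here $Z=\mathbb C$, and the hypothesis is
$\|k\|\leq\|h\|$. We may assume $h\neq0$. Theorem \ref{HS}(a), the
Powers--St{\o}rmer inequality and polar decomposition show that, in $L^2(M)$,
\begin{equation}\label{dense}
\|\eta\|\leq\|\xi\|\ \Longrightarrow\
\eta\in\overline{\{a\xi b\,;\ \|a\|,\|b\|\leq1\}} .
\end{equation}
Fix a unit vector $\zeta$, and put
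$\tilde\zeta=\sum_{n\geq1}2^{-n}w_n\zeta w_n^*$ and $l=\tilde\zeta\tilde\zeta^*$.
If $\|\eta'\|\leq1/8$, successive use of \eqref{dense} gives contractions
$a_n,b_n$ with
\[
\eta'=\sum_{n\geq1}8^{-n}a_n\zeta b_n=
\Big(\sum_n2^{-n}a_nw_n^*\Big)\,\tilde\zeta\,\Big(\sum_n2^{-n}w_nb_n\Big).
\]
Thus $\eta'\eta'^*\precsim l$ whenever $\|\eta'\|\leq1/8$.

Choose $0<t<1$ and $\varepsilon>0$ with $\|k\|+\varepsilon\|l\|\leq t^2q\|h\|$.
Let $\eta=(k\oplus\varepsilon l)^{1/2}$ and $\xi=(qh)^{1/2}$. By \eqref{dense}
there are contractions $a,b$ and a vector $\eta'$ with
$\|\eta'\|\leq\sqrt\varepsilon/8$ such that
\[
\eta=t\,a\xi b+(1-t)\eta'=
\begin{pmatrix}\sqrt t\,a&\sqrt{1-t}\,\end{pmatrix}
\begin{pmatrix}\xi&0\\0&\eta'\end{pmatrix}
\begin{pmatrix}\sqrt t\,b\\ \sqrt{1-t}\,\end{pmatrix}.
\]
The row and the column are contractions. Therefore
\[
k\oplus\varepsilon l\precsim qh\oplus\eta'\eta'^*\precsim qh\oplus\varepsilon l,
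\]
and we cancel $\varepsilon l$.
\end{proof}

\begin{theorem}\label{BT}
{\rm (Two-sided BT-Theorem)} Let $M$ be any von Neumann algebra and
$h,k\in L^1(M)_+$. The following are equivalent$:$
\begin{itemize}
\item[(i)] $\wh k\leq\wh h$;
\item[(ii)] for every $q>1$ there is $a\in M$ with $k=aha^*$ and
$\|a\|^2\leq q$.
\end{itemize}
If $M$ acts on $H$, and $h,k$ are the densities of the vector functionals of
$\xi,\eta\in H$ respectively, these conditions are also equivalent to each of$:$
\begin{itemize}
\item[(iii)] for every $q>1$ there are $a\in M$ and $a'\in M'$ with
$\eta=aa'\xi$, $\|a\|\leq1$ and $\|a'\|^2\leq q$;
\item[(iv)] $\eta$ is in the closure of
$\{aa'\xi\,;\ a\in M,\ a'\in M',\ \|a\|,\|a'\|\leq1\}$.
\end{itemize}
\end{theorem}

\begin{proof}
By Lemma \ref{equiv}, (ii) means that $k\precsim qh$ for all $q>1$. The map
$h\mapsto\wh h$ is norm continuous, by Theorem \ref{HS}(a) applied to
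$\sigma$-finite corners. Each of (ii), (iv) exhibits $k$ as a limit of elements
$k_n\precsim h$, and so implies (i) by \eqref{mono}. If $vkv^*\leq qh$ and
$v^*v=s(k)$, then $v\eta=a'\xi$ for some $a'\in M'$ with $\|a'\|^2\leq q$, and
$\eta=v^*a'\xi$. Thus (ii) implies (iii), which clearly implies (iv).

It remains to deduce (ii) from (i). Since $e_1(k)$ and $e_1(h)$ have finite
trace, (i) says that there is $w\in N$ with
\begin{equation}\label{witness}
w^*w=e_1(k),\qquad ww^*\leq e_1(h).
\end{equation}
After reduction by $s(h)\vee s(k)$, we may assume that $N$ is built from a
faithful normal state $\varphi$. As $N$ is $\sigma$-finite, Kaplansky's theorem
shows that $w$ and $e_1(h)$ are strong limits of sequences from the $*$-algebra
generated by $M$ and the canonical unitaries. Hence they lie in the crossed
product $N_0$ of a $\sigma^\varphi$-invariant subalgebra $M_0\subset M$ with
separable predual. The algebra $N_0$ is $\theta$-invariant, so it contains all
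$e_t(h)$ and $e_t(k)$. Thus $h,k\in L^1(M_0)$ and \eqref{witness} holds in $N_0$.
We may therefore assume that $M_*$ is separable.

Let $M=\int^\oplus M_x\,d\mu(x)$ be the central decomposition. The crossed
product and the densities decompose accordingly (see \cite{Su}), and
\eqref{witness} gives $\wh{k_x}\leq\wh{h_x}$ almost everywhere. Consider the
Borel set of pairs $(x,a)$ with $a\in M_x$, $\|a\|^2\leq q$ and $ah_xa^*=k_x$. By
Proposition \ref{factors} almost all its sections are non-empty. The measurable
selection theorem provides the required $a\in M$.
\end{proof}

\begin{corollary}\label{transitive}
Let $M$ be a factor of type {\rm III}$_\lambda$, $0<\lambda\leq1$, on $H$. For
unit vectors $\xi,\eta\in H$ and $q>1$ there are $a\in M$ and $a'\in M'$ with
$\eta=aa'\xi$, $\|a\|\leq1$ and $\|a'\|^2\leq q/\lambda$.
\end{corollary}

\begin{proof}
Let $h,k$ be the densities of $\xi,\eta$. For $\lambda=1$ we have
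$\wh k=\wh h$. Otherwise the flow is ergodic with period $L=-\log\lambda$, so
$m=\int_0^L\Theta_sf\,ds$ is the same for all states $f\in Z_*$. For a state
$f\in\Gamma$, integrate $\Theta_sf\leq e^sf$ and $e^{-s}f\leq\Theta_{-s}f$ over
$[0,L]$. This gives $\lambda m\leq(1-\lambda)f\leq m$. Consequently
$\wh k\leq\lambda^{-1}\wh h=\wh{\lambda^{-1}h}$, and Theorem \ref{BT} applies.
\end{proof}

\section{The sub-bimodules of $L^p(M)$}

From now on $M$ is $\sigma$-finite. For $x\in L^p(M)$ put
$\wh x=\tau(\,\cdot\;e_1(|x|))=\wh{|x|^p}$. We call a convex subcone
$C\subset\Gamma$ \emph{hereditary} if it contains every element of $\Gamma$ which
is majorized by an element of $C$.

\begin{theorem}\label{Calkin}
{\rm (Calkin correspondence)} Let $M$ be properly infinite with no summand of
type {\rm I}, and $1\leq p<\infty$. Then
$J\mapsto\wh J=\{\wh x\,;\ x\in J\}$ is a bijection from the set of all, not
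necessarily closed, $M$-sub-bimodules of $L^p(M)$ onto the set of hereditary
$\Theta$-invariant subcones of $\Gamma$. Its inverse is
$C\mapsto\{x\,;\ \wh x\in C\}$.
\end{theorem}

\begin{proof}
The essential point is that $\wh y\leq\wh x$ implies $y=axb$ for some $a,b\in M$.
By Theorem \ref{BT} we have $v|y|^pv^*\leq2|x|^p$, where $v^*v=s(|y|)$. Operator
monotonicity of $t^{1/p}$ gives $v|y|v^*\leq2|x|$. Hence
$v|y|v^*=|x|^{1/2}cc^*|x|^{1/2}$ for some $c\in M$. By the polar decomposition of
$|x|^{1/2}c$, this operator equals $wc^*|x|cw^*$ for a partial isometry $w\in M$,
which proves the assertion.

It follows that $J=\{x\,;\ \wh x\in\wh J\}$ and, by Theorem \ref{HS}(b), that
$\wh J$ is hereditary. It is additive because $\wh{x\oplus y}=\wh x+\wh y$, so it
is a cone. It is invariant by \eqref{scale}.

Conversely, let $C$ be a hereditary invariant cone. Comparison of spectral
projections gives $\wh{axb}\leq\wh x$ for contractions $a,b$, and
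$\wh{x+y}\leq\wh{2x}+\wh{2y}$. With \eqref{scale} this shows that
$\{x\,;\ \wh x\in C\}$ is a bimodule. Its cone is $C$ by Theorem \ref{HS}(b).
\end{proof}

\section{Traces on the predual}

Since $[u,x]=u(xu)u^*-xu$ for unitary $u$, the space $[M,L^1(M)]$ is spanned by
the elements $uxu^*-x$. Its algebraic annihilator therefore consists of the
unitarily invariant linear functionals on $L^1(M)$, which we call \emph{traces}.

The map $h\mapsto\wh h$ is not additive, but its defect is a derivative along the
flow. In the semi-finite case this is a form of the quasi-additivity on which
\cite{K} and \cite{DK} are based.

\begin{lemma}\label{defect}
There is an absolute constant $C_0$ with the following property. For any $M$ and
$h,k\in L^1(M)_+$ there is a self-adjoint $g\in\dom\delta$ with
\[
\delta g=\wh h+\wh k-\wh{h+k},\qquad
\|g\|\leq C_0\big(\|h\|^{1/3}\|k\|^{2/3}+\|k\|\big).
\]
\end{lemma}

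\begin{proof}
Let $G_s(t)=e^st/(e^s+t)$, $G=G_0$ and $R_s=e^s(e^s+h+k)^{-1}$. Put
\[
Y_s=\big(G_s(h)-h^{1/2}R_sh^{1/2}\big)+\big(G_s(k)-k^{1/2}R_sk^{1/2}\big).
\]
Then $Y_s=e^s\theta_s(Y_0)$. For $s=0$ the first bracket equals
\[
G(h)^{1/2}G(k')G(h)^{1/2},\qquad\text{where } k'=(1+h)^{-1/2}k(1+h)^{-1/2}.
\]
The $\tau$-singular values of $k'$ are at most those of $k$. Moreover
$\tau(e_t(h))=\|h\|/t$ gives $\tau(G(h)^r)=\|h\|/(r-1)$ for $r>1$. By H\"older's
inequality with exponents $3$ and $3/2$, the first bracket is a positive operator
of trace at most $2^{1/3}\|h\|^{1/3}\|k\|^{2/3}$. The same bound holds for the
second. So $g_0=\tau(\,\cdot\,Y_0)$ belongs to $Z_*^+$, and
\[
\|g_0\|\leq3\|h\|^{1/3}\|k\|^{2/3},\qquad\Theta_sg_0=\tau(\,\cdot\,Y_s).
\]

For $x\in L^1(M)_+$ put $\tilde x=\tau(\,\cdot\,G(x)^2)$. Since
$\partial_sG_s(t)=e^sG(e^{-s}t)^2$, we have
\[
\tau\big(\,\cdot\,(G_s-G)(x)\big)=\int_0^s\Theta_r\tilde x\,dr,\qquad s\geq0 .
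\]
The operator $D=R_s-R_0$ is positive for $s\geq0$. For $z\in Z_+$ the trace
property gives
\[
\tau(zh^{1/2}Dh^{1/2})+\tau(zk^{1/2}Dk^{1/2})=\tau\big(z\,(G_s-G)(h+k)\big)<\infty .
\]
Hence $\Theta_sg_0-g_0=\int_0^s\Theta_r(\tilde h+\tilde k-\widetilde{h+k})\,dr$,
that is $\delta g_0=\tilde h+\tilde k-\widetilde{h+k}$.

By \eqref{scale}, $\tilde x=\int\kappa(s)\Theta_s\wh x\,ds$, where
$\kappa(s)=2e^s(1+e^s)^{-3}$ is a probability density with finite first moment.
With $f=\wh h+\wh k-\wh{h+k}$ we thus have
$\delta g_0=\int\kappa(s)\Theta_sf\,ds$. Also $\|f\|\leq2\|k\|$, because
$\wh{h+k}-\wh h$ is positive of norm $\|k\|$. Since
\begin{equation}\label{cob}
\Theta_sf-f=\delta\int_0^s\Theta_rf\,dr
\end{equation}
and $\delta$ is closed, $g=g_0-\int\kappa(s)\int_0^s\Theta_rf\,dr\,ds$ has the
required properties.
\end{proof}

Modulo $\ran\delta$, the map $h\mapsto\wh h$ is additive by the lemma, and
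positively homogeneous by \eqref{scale} and \eqref{cob}. It is also unitarily
invariant. For every $M$ it therefore induces a linear map
\[
\Lambda:L^1(M)/[M,L^1(M)]\longrightarrow Z_*/\ran\delta .
\]

\begin{theorem}\label{traces}
{\rm (Commutators and traces in the predual)} Let $M$ be properly infinite with
no summand of type {\rm I}. Then $\Lambda$ is bijective. Thus the formula
$T(h)=F(\wh h)$, $h\geq0$, is a one-to-one correspondence between the traces $T$
on $M_*$ and the linear functionals $F$ on $Z_*$ which vanish on $\ran\delta$.

Moreover, there are absolute constants $m,C$ such that, whenever
$h,k\in L^1(M)_+$ and $\wh h-\wh k=\delta g$,
\[
h-k=\sum_{i=1}^m[a_i,x_i]\quad\text{with}\quad
\|a_i\|\leq1,\quad\|x_i\|\leq C\big(\|h\|+\|k\|+\|g\|\big).
\]
\end{theorem}

\begin{proof}
For $f\in Z_*^+$ we have $Kf\in\Gamma$ and $Kf-f=\delta Kf$. So $\Lambda$ is
surjective by Theorem \ref{HS}(b). As $\Lambda$ commutes with the involutions,
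injectivity follows from the last assertion, in which $g$ may be taken
self-adjoint. Call such a triple $(h,k,g)$ \emph{admissible}, and call
$\|h\|+\|k\|+\|g\|$ its \emph{size}. By \eqref{scale}, multiplying $h$ and $k$ by
$t>0$ leads to an admissible triple of $t$ times the size.

\emph{Step $1$. There are absolute constants $m_1,C_1$ such that every admissible
triple of size at most $1$ gives rise to an admissible triple $(h',k',g')$ of
size at most $1/2$ with}
\[
(h-k)-(h'-k')=\sum_{i=1}^{m_1}[a_i,y_i],\qquad\|a_i\|\leq1,\quad\|y_i\|\leq C_1 .
\]

Let $n\geq1$ be an integer, to be fixed below, and $s=\log(1+1/n)$. The
functional $f=g-\delta g$ has norm at most $1$, and $g=Kf$. Let $f=f_+-f_-$ be
its Jordan decomposition. By Theorem \ref{HS}(b) there are $l_\pm\in L^1(M)_+$
with $\wh{l_\pm}=(ns)^{-1}Kf_\pm$.

Let $b_\pm$ be the direct sum of $n$ copies of $l_\pm$, and $c_\pm$ the direct
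sum of $n+1$ copies of $e^{-s}l_\pm$. By \eqref{scale},
\[
\wh{b_\pm}=s^{-1}Kf_\pm,\qquad\wh{c_\pm}=s^{-1}\Theta_sKf_\pm .
\]
Put $h_1=h\oplus b_+\oplus c_-$ and $k_1=k\oplus c_+\oplus b_-$. Both have norm
at most $2/s$, and
\[
\wh{h_1}-\wh{k_1}=\delta g-\frac{\Theta_sg-g}{s}=\delta g_1,\qquad
\text{where }g_1=g-\frac1s\int_0^s\Theta_rg\,dr .
\]
We have $\|g_1\|\leq s\|\delta g\|\leq s$. For $\chi\in\Gamma$ and $r\geq0$ the
functional $\chi-e^{-r}\Theta_r\chi$ is positive of norm $(1-e^{-r})\|\chi\|$, so
$\|\chi-\Theta_r\chi\|\leq2r\|\chi\|$. Applying this to $\wh h$ and $\wh k$ we get
$\|\delta g_1\|\leq2s$.

By Theorem \ref{HS}(a) there is a unitary $u$ with $\|h_1-uk_1u^*\|\leq3s$. Let
$h'-k'$ be the Jordan decomposition of $h_1-uk_1u^*$. Then
$\|h'\|+\|k'\|\leq3s$ and
\[
h_1+k'=uk_1u^*+h' .
\]
Let $g_2$ and $g_3$ be given by Lemma \ref{defect} for the pairs $(h_1,k')$ and
$(uk_1u^*,h')$. The two pairs have the same sum, so
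\[
\wh{h'}-\wh{k'}=\delta g',\qquad\text{where }g'=g_1-g_2+g_3 .
\]
The size of $(h',k',g')$ is at most
\[
4s+2C_0\big((2/s)^{1/3}(3s)^{2/3}+3s\big).
\]
This tends to $0$ with $s$, and we fix $n$ so that it is at most $1/2$.

For an isometry $w$ we have $wxw^*-x=[w,xw^*]$. Since $(n+1)e^{-s}=n$, the
elements $h_1$ and $k_1$ differ from $h+nl_++nl_-$ and $k+nl_++nl_-$
respectively by $2n+2$ such commutators. One more accounts for $uk_1u^*-k_1$.
This proves Step 1 with $m_1=4n+5$ and $C_1=2/s$.

\emph{Step $2$.} We now use the telescoping argument familiar from properly
infinite algebras. Start from a triple of size at most $1$ and iterate Step 1. We
obtain $x_0=h-k$, $x_1,x_2,\dots$ with $\|x_j\|\leq2^{-j}$ and
\[
x_j-x_{j+1}=\sum_{i=1}^{m_1}[a_{ij},y_{ij}],\qquad
\|a_{ij}\|\leq1,\quad\|y_{ij}\|\leq2^{-j}C_1 .
\]
Take isometries $w_0,w_1,\dots$ with orthogonal ranges, and put
$X=\sum_jw_jx_jw_j^*$ and $S=\sum_jw_jw_{j+1}^*$. Then
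\[
X-SXS^*=\sum_{i=1}^{m_1}\Big[\sum_jw_ja_{ij}w_j^*\,,\ \sum_jw_jy_{ij}w_j^*\Big].
\]
On the other hand, $[S,XS^*]=SXS^*-X+w_0x_0w_0^*$. Therefore
\[
x_0=(X-SXS^*)+[S,XS^*]-[w_0,x_0w_0^*],
\]
which is the assertion with $m=m_1+2$ and $C=2C_1$.
\end{proof}

\section{Automatic continuity for unitary conjugation}

We call a linear map $T$ from $L^p(M)$ into a Banach space an \emph{intertwiner}
if there is a uniformly bounded representation $\pi$ of the unitary group of $M$
on that space with
\[
T(uxu^*)=\pi(u)\,Tx .
\]
No continuity is required of $T$ or of $\pi$. As in \cite{FZ}, the first step is
to factor a null sequence through a single element.

\begin{proposition}\label{commbound}
Let $M$ be a factor of type {\rm III}, $1\leq p<\infty$, and $T$ an intertwiner
on $L^p(M)$. Then there is $c>0$ with
\[
\|T[a,x]\|\leq c\,\|a\|\,\|x\|,\qquad a\in M,\ x\in L^p(M).
\]
If $p>1$, in particular on the standard Hilbert space, $T$ is bounded.
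\end{proposition}

\begin{proof}
The seminorm $\nu(x)=\sup_u\|T(uxu^*)\|$ is finite and unitarily invariant. Fix a
projection $e\neq0,1$ and let $L_e=eL^p(M)(1-e)$. On $L_e$, left multiplication
by a unitary of $eMe$ is a unitary conjugation. Hence $\nu(ax)\leq2\|a\|\nu(x)$
for $a\in eMe$ and $x\in L_e$.

Suppose that $x_n\in L_e$ satisfy $\|x_n\|\leq2^{-n}$ and $\nu(x_n)\geq n$. Take
isometries $v_n$ of $eMe$ with orthogonal ranges and put $x=\sum v_nx_n$. Then
$x_n=v_n^*x$, so $\nu(x_n)\leq2\nu(x)$, which is absurd. Thus $\nu$ is bounded on
$L_e$. The bound does not depend on $e$, because all projections other than $0,1$
are unitarily conjugate.

For the symmetry $u=2e-1$ we have
\begin{equation}\label{symm}
uxu^*-x=-2\big(ex(1-e)+(1-e)xe\big).
\end{equation}
Every unitary in a properly infinite von Neumann algebra is a product of four
symmetries \cite{F}. So $\nu(uxu^*-x)\leq c_1\|x\|$ for all unitaries $u$, and the
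first assertion follows.

If $p>1$, the map $\Phi(y)=\frac12(w_1yw_1^*+w_2yw_2^*)$ has norm $2^{1/p-1}<1$.
With $y=(1-\Phi)^{-1}x$ we get $x=-\frac12([w_1,yw_1^*]+[w_2,yw_2^*])$, so $T$ is
bounded.
\end{proof}

For $p=1$ the answer depends on the flow of weights.

\begin{lemma}\label{III0}
If $M$ is a factor of type {\rm III}$_0$, the spectrum of $\delta$ is
$i\mathbb R$ and $\ran\delta$ has infinite codimension.
\end{lemma}

\begin{proof}
The flow on $Z$ is ergodic, so its Arveson spectrum equals its Connes spectrum
and is a closed subgroup of $\mathbb R$. In type III$_0$ no $\theta_s$ with
$s\neq0$ is trivial on $Z$. Hence this subgroup is $\mathbb R$, which is the
first assertion.

Suppose that $\ran\delta$, the range of the bounded operator $\delta K$, has
finite codimension. Then it is closed, and by ergodicity it equals
$Z_*^0=\{f\,;\ f(1)=0\}$. By the open mapping theorem there is $c$ with
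\[
\operatorname{dist}(z,\mathbb C1)\leq c\,\|\delta^*z\|,\qquad z\in\dom\delta^* .
\]
Take $z\in Z$ of norm $1$ with Arveson spectrum in $[\varepsilon,2\varepsilon]$.
Bernstein's inequality gives $\|\delta^*z\|\leq2\varepsilon$. Averaging the flow
against a suitable Fej\'er kernel annihilates $z$ and fixes the scalars. So
$|\mu|\leq\|z-\mu\|$ for every scalar $\mu$, and
$\operatorname{dist}(z,\mathbb C1)\geq1/2$. This is a contradiction for small
$\varepsilon$.
\end{proof}

\begin{theorem}\label{dichotomy}
{\rm (Automatic continuity on the predual)} For a $\sigma$-finite factor $M$ the
following are equivalent$:$
\begin{itemize}
\item[(i)] $M$ is finite-dimensional or of type {\rm III}$_\lambda$ with
$0<\lambda\leq1$;
\item[(ii)] every intertwiner on $M_*$ is bounded;
\item[(iii)] every trace on $M_*$ is bounded;
\item[(iv)] in the standard representation, the only linear subspaces invariant
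under both $M$ and $M'$ are $\{0\}$ and the whole space.
\end{itemize}
In this case $[M,M_*]=\{\varphi\in M_*\,;\ \varphi(1)=0\}$.
\end{theorem}

\begin{proof}
The finite-dimensional case is elementary, and (ii) clearly implies (iii). It is
shown in the Appendix that (iii) and (iv) fail for infinite-dimensional
semi-finite factors. So let $M$ be of type III$_\lambda$.

Suppose $\lambda>0$. Then (iv) follows from Corollary \ref{transitive}. Put
$L=-\log\lambda$. Every $f\in Z_*$ with $f(1)=0$ equals $\delta g$ for some $g$
with $\|g\|\leq L\|f\|$. This is trivial for $\lambda=1$. For $\lambda<1$ we have
$\int_0^L\Theta_sf\,ds=0$, and we take $g=L^{-1}\int_0^Ls\,\Theta_sf\,ds$.

Now let $x\in L^1(M)$ be self-adjoint with $\tr x=0$, and apply Theorem
\ref{traces} to its Jordan decomposition. We get $x=\sum_{i=1}^m[a_i,x_i]$ with
$\|a_i\|\leq1$ and $\|x_i\|\leq C(1+L)\|x\|$. This proves the last assertion. By
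Proposition \ref{commbound} it also shows that every intertwiner is bounded on
the closed hyperplane $\ker\tr$, which gives (ii).

Suppose $\lambda=0$. The bounded traces correspond to the central elements of
$M$, so they form a one-dimensional space. By Theorem \ref{traces} and Lemma
\ref{III0}, the space of all traces is infinite-dimensional. Thus (iii) fails.

Assume that (iv) holds. Fix $0\neq f_0\in\Gamma$ and put
$f_n=e^n\Theta_{-n}f_0$, an increasing sequence. The set of $f\in\Gamma$ with
$f\leq nf_n$ for some $n$ is a non-zero hereditary invariant cone. By Theorem
\ref{Calkin} it is all of $\Gamma$.

It follows that there is $n$ such that $f\leq4^nf_n$ for all $f\in\Gamma$ of norm
at most $1$. Otherwise, choose for each $n$ an element $g_n$ violating this
inequality. Then $\sum_n2^{-n}g_n\leq jf_j$ for some $j$, and so
$g_n\leq2^njf_j\leq4^nf_n$ for large $n$, which is absurd.

Thus $K$ maps the positive part of the unit ball of the $L^1$-space $Z_*$ into an
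order interval, and is weakly compact. By the Dunford--Pettis theorem $K^2$ is
compact. So $\delta$ has countable spectrum, contrary to Lemma \ref{III0}.
\end{proof}

Theorems \ref{BT} and \ref{traces} together give a linear form of transitivity in
which no closure is needed.

\begin{corollary}
Let $\varphi$ be a normal state on a $\sigma$-finite factor of type
{\rm III}$_\lambda$, $0<\lambda\leq1$. Then every normal functional is a finite
linear combination of unitary conjugates of $\varphi$.
\end{corollary}

\begin{proof}
Let $V$ be the linear span of the conjugates of the density $h$ of $\varphi$.
Since $\varphi$ is not tracial, $x=eh(1-e)\neq0$ for some projection $e$.
Combining the conjugates of $h$ by $e+i^j(1-e)$, $0\leq j\leq3$, we see that
$x\in V$.

The space $V\cap eL^1(M)(1-e)$ is stable under left multiplication by $eMe$ and
right multiplication by $(1-e)M(1-e)$. By Corollary \ref{transitive} and Theorem
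\ref{Calkin}, the bimodule $L^1(M)$ is generated by $x$. Hence $V$ contains
$eL^1(M)(1-e)$, and by conjugation it does so for every projection $e$.

By \eqref{symm} and \cite{F}, $V$ contains $[M,L^1(M)]=\ker\tr$. It also contains
$h$, so $V=L^1(M)$.
\end{proof}

\section{Appendix: The semi-finite examples}

Let $M$ be an infinite-dimensional semi-finite factor with trace $\Tr$. The
bounded operators with support of finite trace form a non-zero proper
sub-bimodule of $L^2(M,\Tr)$. So condition (iv) of Theorem \ref{dichotomy} fails.

The failure of (iii) is known from \cite{W} and \cite{DK}. We recover it from the
map $\Lambda$. By \eqref{formula} we may identify $Z_*$ with $L^1(\mathbb R)$ in
such a way that $\delta=d/ds$ and
\[
\wh{Bd}\,(s)=e^s\Tr e_{e^s}(B),\qquad B\in L^1(M,\Tr)_+ .
\]
In particular $\int|s|\,\wh{Bd}(s)\,ds\geq\Tr\big(B\,|\log B-1|\big)$.

Choose $B$ with $\Tr B=1$ and $\Tr(B|\log B|)=\infty$. In type I one can take
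eigenvalues proportional to $(n\log^2n)^{-1}$, $n\geq2$. In type II one can take
a multiple of $\sum2^nn^{-2}p_n$, where the $p_n$ are orthogonal projections with
traces proportional to $2^{-n}$. Let $A$ be a multiple of a finite projection,
with $\Tr A=1$. Then $\wh{Ad}$ has a finite first moment, while $\wh{Bd}$ does
not.

Suppose that $\wh{Bd}-\wh{Ad}=g'$ with $g\in L^1(\mathbb R)$. Then
\[
\int_s^\infty\wh{Bd}\leq|g(s)|+\int_s^\infty\wh{Ad},\qquad
\int_{-\infty}^s\wh{Bd}\leq|g(s)|+\int_{-\infty}^s\wh{Ad}.
\]
Integrating over $s>0$ and $s<0$ respectively would give $\wh{Bd}$ a finite first
moment. Hence $\Lambda(Bd-Ad)\neq0$, and some trace on $M_*$ does not vanish at
$Bd-Ad$. Since $\tr(Bd-Ad)=0$, this trace is not a multiple of $\tr$, and so it
is unbounded.

\end{document}
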